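\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\bC{\mathbf C}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bJ{\mathbf J}
\newcommand\Hb{\overline{\mathbf H}}
\newcommand\hDT{h_{\mathrm{DT}}}
\newcommand\norm[1]{\lVert #1\rVert}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\WF{WF}

\title{Scattering Control by Alternating Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scattering control, due to Caday, de Hoop, Katsnelson and Uhlmann, is a time-reversal iteration that isolates the deepest part of a wave in an unknown medium. We give short proofs of their exact and microlocal theorems, using neither the spectral theorem nor Maslov indices. Inside the medium the exact iteration alternates two orthogonal projections, and a connectedness argument identifies its limit. One clause of the original statement, concerning density, is false as printed; we give a counterexample and prove the corrected clause.
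\end{abstract}

\section{Introduction}

Let the wave speed $c$ of an acoustic medium be unknown, and possibly discontinuous, inside a domain $\Omega\subset\RR^n$. Waves can be launched and recorded only outside $\Omega$, and the recordings mix waves that have scattered any number of times. For imaging, one would like to separate out the part of a wave that has travelled straight into the medium.

Caday, de Hoop, Katsnelson and Uhlmann~\cite{SC} showed that a Neumann series built from exterior measurements does this. Their method descends from Rose's autofocusing~\cite{Rose} and is related to boundary control~\cite{Bel,BKLS}. Its main results are two exact theorems, \cite[Theorems 2.2 and 2.3]{SC}, and a microlocal convergence theorem, \cite[Theorem 3.3]{SC}. The same authors later used the exact theorems to reconstruct $c$~\cite{Rec}. In an elastic version~\cite[Appendix B]{El} they observed that the control removes whatever part of the wave exterior data can recreate, which is the closest precedent for our viewpoint. We know of no proofs of the three theorems besides the original ones.

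In the exact case, the original proofs iterate unique continuation infinitely often on mollified waves. They then sum the series in a spectral representation with the help of an anticommutation relation, and identify the limit by spectral truncation and density. In the microlocal case they use a symbol calculus with Kashiwara indices and a symmetrization in a weighted space. Here the exact theorems follow from a two-line recursion and the computation of one intersection of subspaces. The microlocal theorem follows by testing an energy inequality on wave packets.

Convergence in both cases comes from the theorem of von Neumann~\cite{vN} and Halperin~\cite{Hal} on products of projections, extended to positive contractions by Amemiya and Ando~\cite{AA}. We include its short proof, which goes back to Kakutani (see~\cite{NS}). Guchhait, Muntean and Lind~\cite{GML} recently used von Neumann's theorem in a similar way for an elliptic Cauchy problem. Our recursion is equivalent to a spectral formula in the proof of \cite[Theorem 2.3]{SC}. Our Lemma~\ref{l:wave} is a form of \cite[Lemma 2.10]{SC} with a different proof; for constant speed and balls, compare Whitman and Yu~\cite{WY}.

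After an informal outline, Section~\ref{s:exact} states and proves the exact theorems, and Section~\ref{s:ml} does the same for the microlocal one. Each section records where a convention of~\cite{SC} has been made explicit or a statement corrected. Appendix~\ref{s:examples} contains two counterexamples, which the proofs do not use.

\subsection{Motivation}

Let $\Theta\supset\Omega$ contain the support of the initial pulse $h_0$. A wave can be truncated to $\Theta$ at time $0$ or at time $2T$. These truncations are orthogonal projections $P$ and $Q$ in the energy norm. The partial sums $h_k$ of the scattering control series may diverge, but their interior parts at time $2T$ satisfy
\[
Qh_k=(QP)^{k+1}h_0 .
\]
They therefore converge to the projection of $h_0$ onto the waves that are at rest outside $\Theta$ at both times. Such a wave has time $T$ to move inward and time $T$ to return. Unique continuation shows that at time $T$ it is at rest at all depths less than $T$. The limit is thus the part of the wave lying at depth at least $T$ at time $T$.

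\section{Exact scattering control}\label{s:exact}

We fix notation in \S\ref{s:setup}, state the theorems in \S\ref{s:statements}, and prove them in \S\ref{s:proofs}.

\subsection{Setup}\label{s:setup}

\subsubsection{Unique continuation}

Let $c>0$ with $c,c^{-1}\in L^\infty(\RR^n)$. Let $d$ be the travel time distance, a length metric comparable to the Euclidean one, and define the diamonds
\[
D(t_0,y,r)=\{(t,x): d(x,y)+|t-t_0|<r\}.
\]
We make the standing assumption of \cite[\S2.1.1]{SC}. If $u\in C(\RR,H^1(\RR^n))$ solves $\partial_t^2u=c^2\Delta u$ near the closure of $D(t_0,y,r)$, then $u$ vanishes on $D(t_0,y,r)$ in each of two cases:
\begin{itemize}
\item[(FSP)] $u=\partial_tu=0$ for $t=t_0$ and $d(x,y)<r$;
\item[(UC)] $u=0$ near $[t_0-r,t_0+r]\times\{y\}$.
\end{itemize}
These are finite speed of propagation and unique continuation. They hold for smooth speeds and for speeds that jump across smooth interfaces~\cite{Tat,SU}.

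\subsubsection{Geometric setup}

Fix $T>0$ and Lipschitz domains $\Theta,\Upsilon$ with $\overline\Theta\subset\Upsilon$ and $d(\partial\Upsilon,\overline\Theta)>2T$. The choice $\Upsilon=\RR^n$ is allowed. Choose $\delta>0$ with $2T+3\delta<d(\partial\Upsilon,\overline\Theta)$. The depth $d^*$ is the signed distance to $\partial\Theta$, positive in $\Theta$; it is $1$-Lipschitz for $d$. Put
\[
\Theta_t=\{x\in\Upsilon:d^*(x)>t\},\qquad
\Theta_t^\star=\{x\in\Upsilon:d^*(x)<t\}.
\]
Here and below we omit the subscript when $t=0$. We assume:
\begin{equation}\label{e:ext}
\text{every component of $\Theta^\star$ contains a point with $d^*<-T$.}
\end{equation}
This is tacit in~\cite{SC}, where unique continuation starts from such points. For bounded $\Theta$ it follows from the convention there that every $\Theta_t$ is Lipschitz: if $d^*$ has minimum $-r$ on a cavity, then $\Theta_{-r}$ is dense in the cavity without containing it, so it is not Lipschitz. Example~\ref{x:cavity} shows that \eqref{e:ext} cannot be dropped.

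\subsubsection{Waves and projections}

Let $\tilde\bC$ be the completion of $C_c^\infty(\Upsilon)^2$ in the energy norm
\[
\norm{(f_0,f_1)}^2=\int_\Upsilon\big(|\nabla f_0|^2+c^{-2}|f_1|^2\big)\,dx .
\]
For bounded $\Upsilon$ this is $H_0^1(\Upsilon)\oplus L^2(\Upsilon)$. Let $R_t$ be the unitary wave group on $\tilde\bC$, with the Dirichlet condition on $\partial\Upsilon$.\footnote{In~\cite{SC} the propagator is defined on $\RR^n$ but treated as unitary on data in $\Upsilon$, which requires a boundary condition if $\Upsilon\ne\RR^n$. If $\Upsilon=\RR^n$ and $n\le2$, first components are taken modulo constants.} If $v$ is the wave field of $f$, then $v-f_0=\int_0^t\partial_tv$ lies in $C(\RR,H_0^1(\Upsilon))$, and we extend it by zero to $\RR^n$. With $\nu(f_0,f_1)=(f_0,-f_1)$, set
\[
R=\nu R_{2T}=R_{-2T}\nu .
\]
Then $R$ is unitary and $R^2=I$.

Let $\bH$ and $\tilde\bH_t^\star$ be the closures of $C_c^\infty(\Theta)^2$ and $C_c^\infty(\Theta_t^\star)^2$, and let $\Hb_t=(\tilde\bH_t^\star)^\perp$. By the definition of distributional derivatives,
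\[
f\in\Hb_t\iff \Delta f_0=0\text{ and }f_1=0\text{ on }\Theta_t^\star .
\]
In particular $\bH\subset\Hb$. Let $\bar\pi_t$ be the orthogonal projection onto $\Hb_t$, and let $\pi^\star=I-\bar\pi$. Thus $\bar\pi_t$ keeps Cauchy data on $\Theta_t$, extends the first component harmonically, and extends the second by zero. It commutes with $\nu$.

The data in $\bG=\tilde\bH^\star\cap R\tilde\bH^\star$ produce waves that vanish on $\Theta$ at times $0$ and $2T$. We discard them by setting $\bC=\bG^\perp$ and $\bH^\star=\tilde\bH^\star\cap\bC$. The space $\bC=\Hb\oplus\bH^\star$ is preserved by $R$ and $\bar\pi$. Finally, let $\chi$ be the orthogonal projection onto
\[
\bJ=\Hb\cap R\Hb .
\]

\subsection{Scattering control}\label{s:statements}

For a pulse $h_0$, the \emph{harmonic almost direct transmission} and the partial sums of the \emph{scattering control series} are
\[
\hDT=\bar\pi_TR_Th_0,\qquad h_k=\sum_{i=0}^k(\pi^\star R\pi^\star R)^ih_0 .
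\]
We allow any $h_0\in\Hb$, which includes the pulses $h_0\in\bH$ of~\cite{SC}. The first theorem says that solving the scattering control equation is the same as isolating $\hDT$.

\begin{theorem}\label{t:basic}
For $h_0\in\Hb$ and $h_\infty\in\bC$,
\begin{equation}\label{e:equiv}
(I-\pi^\star R\pi^\star R)h_\infty=h_0
\iff
R_{-T}\bar\pi R_{2T}h_\infty=\hDT\ \text{ and }\ h_\infty\in h_0+\bH^\star .
\end{equation}
There is at most one such $h_\infty$. It satisfies $R_{-s}\bar\pi_{T-s}R_{T+s}h_\infty=\hDT$ for all $s\in[0,T]$, and $\bar\pi R_{2T}h_\infty=\hDT$ on $\Theta^\star$. The energy of $\hDT$ in $\Theta_T^\star$ is at most $\norm{h_0}^2$.
\end{theorem}

The second theorem applies whether or not a solution exists. Let $N=\bar\pi R\bar\pi+\pi^\star R\pi^\star$. The weighted space $(I-N^2)^{-1/2}(I-\chi)\bC$ is the completion of $(I-\chi)\bC$ in the norm given by $\norm g_w^2=\norm g^2-\norm{Ng}^2$.

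\begin{theorem}\label{t:limit}
Let $h_0\in\Hb$.
\begin{enumerate}
\item[(a)] $R_{-T}\bar\pi R_{2T}h_k\to R_T\chi h_0=\hDT$, and $\norm{\bar\pi Rh_k}\searrow\norm{\hDT}$.
\item[(b)] The series converges in $\bC$ exactly when the equation in \eqref{e:equiv} has a solution. The set $\mathcal Q$ of pulses for which this happens is dense in $\Hb$.
\item[(c)] The tails $h_k-h_0$ converge in $(I-N^2)^{-1/2}(I-\chi)\bC$.
\end{enumerate}
\end{theorem}

\begin{remarks}
These are Theorems 2.2 and 2.3 of~\cite{SC}, with the following corrections to the printed text.
\begin{itemize}
\item It is asserted there that $\mathcal Q\cap\bH$ is dense in $\bH$. The spectral truncations used to show this preserve $\Hb$ but need not preserve $\bH$, so they yield (b). The printed assertion is false in general (Example~\ref{x:density}). It does follow from (b) when $n=1$, since $\bH$ then has finite codimension in $\Hb$.
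\item The space $\bJ$ is printed as $(\bH\cap R\bH)\oplus(\bH^\star\cap R\bH^\star)$, whose second summand is zero. The proof there uses the kernel of $R-N$ in $\bC$, which is our $\bJ$. With the printed definition, $R_T\chi h_0$ would vanish on $\Theta^\star$ and miss the harmonic extension.
\item We read the clause involving $s$ as a statement for all $s$, since for $s=0$ alone it holds for every tail. The energy bound is printed without the square.
\end{itemize}
\end{remarks}

\subsection{Proofs}\label{s:proofs}

We need one lemma on Hilbert spaces and one on waves. The first is classical.

\begin{lemma}\label{l:powers}
Let $K$ be a linear operator on a Hilbert space such that, for some $m>0$ and all $x$,
\begin{equation}\label{e:loss}
\norm{x-Kx}^2\le m\big(\norm x^2-\norm{Kx}^2\big).
\end{equation}
Then $K^k$ converges strongly to the orthogonal projection onto $\ker(I-K)$. Every product $K=S_m\cdots S_1$ of self-adjoint operators with $0\le S_j\le I$ satisfies \eqref{e:loss}, and its fixed vectors are the common fixed vectors of the $S_j$.
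\end{lemma}

\begin{proof}
Summing \eqref{e:loss} along the orbit of $x$ gives $\sum_k\norm{K^k(I-K)x}^2\le m\norm x^2$. Since $\norm K\le1$, it follows that $K^k\to0$ on the closure of $\ran(I-K)$. If $x\perp\ran(I-K)$, then $\langle Kx,x\rangle=\norm x^2$, which forces $Kx=x$. So $K^k$ converges to an orthogonal projection, whose range consists of the fixed vectors.

If $0\le S\le I$, then $S^2\le S$, and hence
\begin{equation}\label{e:one}
\norm{y-Sy}^2\le\norm y^2-\norm{Sy}^2 .
\end{equation}
With $x_0=x$ and $x_j=S_jx_{j-1}$, this gives $\sum_j\norm{x_{j-1}-x_j}^2\le\norm x^2-\norm{Kx}^2$. The claim about fixed vectors follows, and so does \eqref{e:loss}, by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{l:wave}
\textup{(a)} Let $f\in\Hb_r$ with $0\le r\le T$. Its wave field equals $f_0$ wherever $|t|<T+\delta$ and $d^*(x)<r-|t|$. In particular, for $|s|\le r$ we have $R_sf=f$ on $\Theta^\star_{r-|s|}$, and $R_sf\in\Hb_{r-|s|}$.

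\textup{(b)} $\bJ=R_{-T}\Hb_T$.
\end{lemma}

\begin{proof}
(a) Let $v$ be the wave field. Over $\Theta_r^\star$, the function $v-f_0$ solves the wave equation with zero Cauchy data. If $d^*(x)>-T-2\delta$, the claim at $(t,x)$ follows from (FSP) on a diamond centered at $(0,x)$ with radius slightly larger than $|t|$. In particular, $v-f_0$ vanishes on the shell $-T-2\delta<d^*<-T-\delta$ for $|t|<T+\delta$. Its part beyond the shell is then itself a finite energy Dirichlet solution with zero Cauchy data, so it vanishes too.

(b) Note that $f\in\bJ$ means $f,R_{2T}f\in\Hb$. Thus $R_{-T}\Hb_T\subset\bJ$ by (a). Conversely, let $f\in\bJ$ have wave field $v$, and let $\mathcal O$ be the largest open set on which $\partial_tv=0$. Write $\rho=-d^*$. By (a), for $y\in\Theta^\star$,
\begin{equation}\label{e:ends}
(t,y)\in\mathcal O\quad\text{if}\quad\min(|t|,|t-2T|)<\min(\rho(y),T+\delta).
\end{equation}
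Call $y\in\Theta^\star$ \emph{quiet} if $[0,2T]\times\{y\}\subset\mathcal O$. The quiet points form an open set, which contains $\{\rho>T\}$ by \eqref{e:ends}.

Suppose $y$ is quiet, $\rho(y)<T+\delta$, and $0<\varepsilon<\min(\rho(y),\delta)$. By \eqref{e:ends}, $\mathcal O$ contains the longer segment $[-\varepsilon,2T+\varepsilon]\times\{y\}$. For small $\tau$, the solution $v(t+\tau,x)-v(t,x)$ vanishes near this segment. Apply (UC), divide by $\tau$, and let $\tau\to0$ to obtain
\begin{equation}\label{e:diamond}
D(T,y,T+\varepsilon)\subset\mathcal O .
\end{equation}
The choice of $\delta$ keeps the closure of this diamond over $\Upsilon$.

The diamond contains $[0,2T]\times\{x\}$ whenever $d(x,y)<\varepsilon$. Hence, if $x\in\Theta^\star$ with $\rho(x)\le T$ is a limit of quiet points $y$, then $x$ is quiet: fix $\varepsilon<\min(\rho(x),\delta)$ and take $y$ close to $x$. The quiet set is therefore open and closed in $\Theta^\star$, and by \eqref{e:ext} it is all of $\Theta^\star$.

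Every point of $\Theta_T^\star\setminus\Theta^\star$ is at distance less than $T$ from some $y\in\Theta^\star$ with $\rho(y)<T$. So \eqref{e:diamond} gives $\{T\}\times\Theta_T^\star\subset\mathcal O$. On $\mathcal O$ we have $\partial_tv=0$ and $\Delta v=c^{-2}\partial_t^2v=0$. Thus $R_Tf\in\Hb_T$.
\end{proof}

For the rest of this section, set
\[
P=\bar\pi,\qquad Q=RPR=R_{-2T}\bar\pi R_{2T},\qquad K=\pi^\star R\pi^\star R=(I-P)(I-Q).
\]
Then $\bJ=\ran P\cap\ran Q$ and $\bG=\ker P\cap\ker Q$. Expanding $K$ gives
\begin{equation}\label{e:split}
I-K=P+(I-P)Q .
\end{equation}
The definition of $Q$ and Lemma~\ref{l:wave}(b) give
\begin{equation}\label{e:dict}
R_TQ=R_{-T}\bar\pi R_{2T},\qquad R_T\chi h_0=\bar\pi_TR_Th_0=\hDT .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:basic}]
Write $h=h_\infty$. By \eqref{e:split}, $(I-K)h=h_0$ holds exactly when $Ph=h_0$ and $Qh\in\bJ$. Since $\chi Q=\chi=\chi P$, this is equivalent to
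\begin{equation}\label{e:PQ}
Ph=h_0,\qquad Qh=\chi h_0 .
\end{equation}
By \eqref{e:dict}, these are the conditions on the right of \eqref{e:equiv}. They determine $h$ modulo $\bG$, hence uniquely in $\bC$.

The operator $Q_s=R_{-T-s}\bar\pi_{T-s}R_{T+s}$ is the orthogonal projection onto $R_{-T-s}\Hb_{T-s}$. By Lemma~\ref{l:wave}, $\bJ\subset\ran Q_s\subset\ran Q$. So $Q_sh=Q_sQh=\chi h_0$, and applying $R_T$ proves the identity involving $s$. By Lemma~\ref{l:wave}(a), $\bar\pi R_{2T}h=R_T\hDT$ agrees with $\hDT$ on $\Theta^\star$. Finally, $\norm{\hDT}\le\norm{h_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
(a) We have $Ph_k=h_0$ and $h_{k+1}=h_0+Kh_k$. By \eqref{e:split},
\[
h_{k+1}=h_k-(I-P)Qh_k,\qquad\text{so}\qquad Qh_{k+1}=QP\,Qh_k .
\]
Hence $Qh_k=(QP)^{k+1}h_0$. These vectors have nonincreasing norms $\norm{Qh_k}=\norm{\bar\pi Rh_k}$, and they converge to $\chi h_0$ by Lemma~\ref{l:powers}. Now apply \eqref{e:dict}.

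(b) The sum of a convergent series solves the equation. Conversely, if $(I-K)h=h_0$ for some $h\in\tilde\bC$, then $h_k=h-K^{k+1}h$ converges by Lemma~\ref{l:powers}. For $j\in\bJ$ and $b\in\ker Q$, \eqref{e:split} gives $(I-K)(j+b)=j+Pb$. So $\mathcal Q\supset\bJ+P\ker Q$. A vector in $\Hb$ that is orthogonal to $P\ker Q$ is orthogonal to $\ker Q$, and therefore lies in $\bJ$. Thus $\bJ+P\ker Q$ is dense in $\Hb$.

(c) Since $\norm{Ng}^2=\norm{QPg}^2+\norm{(I-Q)(I-P)g}^2$, we have
\[
\norm g_w^2=\norm{(I-Q)Pg}^2+\norm{Q(I-P)g}^2 .
\]
This vanishes only on $\bJ\oplus\bG$, so it defines a norm on $(I-\chi)\bC$. The tails lie in $\bH^\star\subset(I-\chi)\bC$, and $\norm{h_k-h_l}_w=\norm{Qh_k-Qh_l}$. They form a Cauchy sequence by (a).
\end{proof}

\section{Microlocal analysis of scattering control}\label{s:ml}

In the microlocal version of the series, a smooth cutoff replaces $\pi^\star$ and a parametrix replaces $R$. The factors are no longer projections, but inequality \eqref{e:loss} survives and passes to principal symbols.

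\subsection{Setup}

We use the setting of \cite[\S\S3.1, 3.5]{SC}. The speed is piecewise smooth, and its interfaces are disjoint smooth hypersurfaces with union $\Gamma$. The half-wave splitting identifies Cauchy data with functions on the disjoint union $M$ of two copies of $\RR^n\setminus\Gamma$. It is normalized so that the energy and $L^2$ norms agree to leading order. The cutoff $\sigma^\star\colon\RR^n\to[0,1]$ is smooth, equals $1$ outside $\Theta$, and vanishes on an open set $\Theta'\supset\Omega$. We write $\boldsymbol\Theta'$ for the part of $M$ over $\Theta'$, and $\equiv$ for equality modulo smoothing operators.

\paragraph{Principal symbols.}
The geometric optics parametrix $\tilde R$ of $R$ is a finite sum of order zero Fourier integral operators with canonical graphs, indexed by sequences of reflections and transmissions. Let $(\mathscr C_i)$ list the distinct finite compositions of these canonical transformations. Fix microlocally unitary Fourier integral operators $J_i$ associated with them.

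A \emph{compatible} operator is a finite sum $Z=\sum B_iJ_i$ with $B_i\in\Psi^0(M)$. Its principal symbol $\sigma_0(Z)$ is the family $(b_i)$ of principal symbols of the $B_i$. This definition presupposes that no two $\mathscr C_i$ agree on a nonempty open set, since otherwise $Z$ would not determine the $b_i$. For $\eta\in S^*M$, put
\[
\mathcal G_\eta=\{(\mathscr C_i\eta,i):\mathscr C_i\text{ is defined at }\eta\},\qquad
|Z|_\eta^2=\sum_i|b_i(\mathscr C_i\eta)|^2 .
\]
Thus $|Z|_\eta$ is the norm of $\sigma_0(Z)$ in $\ell^2(\mathcal G_\eta)$. It is continuous in $\eta$.

\paragraph{Glancing cutoffs.}
The parametrix differs from $R$ by cutoffs that damp nearly glancing rays. These are only outlined in~\cite{SC}, so we specify them by the factorization used in \cite[\S3.7.1]{SC}. Microlocally near any finite set of covectors from $\mathcal G_\eta$, and modulo lower order terms,
\begin{equation}\label{e:cutoffs}
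\tilde R=R\,S_m\cdots S_1,\qquad S_j=R_{-t_j}\Phi_jR_{t_j},
\end{equation}
where each $\Phi_j\in\Psi^0(M)$ is compactly supported and has principal symbol in $[0,1]$. In words, the wave is damped at $m$ instants.

The $t_j$ and $\Phi_j$ may depend on the finite set, but we take $m=m(\eta)$ independent of it. One instant in each leg of a broken ray suffices, so this holds when surviving rays spend a time bounded below between interfaces, for instance when $\Gamma$ is compact. No bound on $m$ is stated in~\cite{SC}. The proof there instead uses self-adjointness of the action of $\tilde R$ on symbols, which is verified only for $m=0$. The remark closing this section covers that alternative.

\subsection{Convergence of microlocal Neumann iteration}

Let $\tilde K=\sigma^\star\tilde R\sigma^\star\tilde R$ and $N_k=\sum_{i=0}^k\tilde K^i$. The following is \cite[Theorem 3.3]{SC}.

\begin{theorem}\label{t:ml}
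Suppose $\tilde A$ is compatible and $(I-\tilde K)\tilde A\equiv I$ on a conic set $\tilde{\mathcal S}$. For every $\eta\in\tilde{\mathcal S}\cap S^*M$, the symbols $\sigma_0(N_k)$ converge in $\ell^2(\mathcal G_\eta)$, and
\[
\sigma_0(\tilde RN_k)\to\sigma_0(\tilde R\tilde A)\quad\text{in }\ell^2(\mathcal G_\eta\cap S^*\boldsymbol\Theta').
\]
\end{theorem}

\subsection{Proofs}

We use two standard facts about $B\in\Psi^0$ with principal symbol $b$~\cite{H34}. By Egorov's theorem, $J_i^*BJ_i$ is pseudodifferential with principal symbol $b\circ\mathscr C_i$. By G\aa rding's inequality, if $B$ is compactly supported and $b\ge0$, then $\operatorname{Re}\langle By_\lambda,y_\lambda\rangle\ge-o(1)$ along every weakly null sequence $y_\lambda$. The argument is the classical one of reading off a symbol from wave packets.

\begin{lemma}\label{l:ml}
Every compatible $Z$ satisfies
\[
|\tilde RZ|_\eta\le|Z|_\eta,\qquad
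|Z-\tilde KZ|_\eta^2\le(2m+2)\big(|Z|_\eta^2-|\tilde KZ|_\eta^2\big).
\]
\end{lemma}

\begin{proof}
For $\alpha=(y,\xi)\in S^*M$ and $\varphi\in C_c^\infty$ of unit $L^2$ norm, let
\[
\varphi_\lambda(x)=\lambda^{n/4}\varphi\big(\lambda^{1/2}(x-y)\big)e^{i\lambda x\cdot\xi},\qquad\lambda\to\infty .
\]
These unit vectors tend weakly to zero, and $B\varphi_\lambda=b(\alpha)\varphi_\lambda+o(1)$ for every $B\in\Psi^0$. Hence $\norm{J_i\varphi_\lambda}\to1$, and by Egorov's theorem
\[
BJ_i\varphi_\lambda=b(\mathscr C_i\alpha)J_i\varphi_\lambda+o(1).
\]
If $\mathscr C_i\alpha\ne\mathscr C_j\alpha$, take a self-adjoint $B$ whose symbol is $1$ at one point and $0$ at the other. This shows that $\langle J_i\varphi_\lambda,J_j\varphi_\lambda\rangle\to0$. Consequently,
\begin{equation}\label{e:packet}
\norm{Z\varphi_\lambda}\to|Z|_\alpha
\end{equation}
whenever the finitely many points $\mathscr C_i\alpha$ occurring in $Z$ are distinct. This excludes only a nowhere dense set of $\alpha$.

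Choose $\alpha$ near $\eta$ so that \eqref{e:packet} holds for $Z$, $\tilde RZ$, $\tilde KZ$ and $Z-\tilde KZ$. Put $u_\lambda=Z\varphi_\lambda$. Both $u_\lambda$ and $\sigma^\star\tilde Ru_\lambda$ concentrate near a fixed finite set of covectors from $\mathcal G_\eta$. Apply \eqref{e:cutoffs} near this set and write $S=S_m\cdots S_1$. Since $R^2=I$,
\[
\tilde Ru_\lambda=RSu_\lambda+o(1),\qquad
\tilde Ku_\lambda=\Phi\,(RSR)\,(R\Phi R)\,Su_\lambda+o(1).
\]
Here $\Phi$ is $\sigma^\star$ times a compactly supported cutoff on $M$, equal to $1$ near the finitely many base points involved.

Thus $S$ is a product of $m$ factors, and the second expression is a product of $2m+2$. Each factor is unitarily conjugate to an operator with principal symbol $b\in[0,1]$. By G\aa rding's inequality for $b-b^2$, each satisfies \eqref{e:one} up to $o(1)$ along weakly null sequences. Adding these inequalities as in Lemma~\ref{l:powers} gives
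\[
\norm{\tilde Ru_\lambda}\le\norm{u_\lambda}+o(1),\qquad
\norm{u_\lambda-\tilde Ku_\lambda}^2\le(2m+2)\big(\norm{u_\lambda}^2-\norm{\tilde Ku_\lambda}^2\big)+o(1).
\]
Let $\lambda\to\infty$ using \eqref{e:packet}, and then let $\alpha\to\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ml}]
Every finitely supported sequence on $\mathcal G_\eta$ is the symbol of a compatible operator. By Lemma~\ref{l:ml} and density, composition with $\tilde R$ defines a contraction $\tilde r$ on $\ell^2(\mathcal G_\eta)$, and $\kappa=\sigma^\star\tilde r\sigma^\star\tilde r$ satisfies \eqref{e:loss}. Let $a=\sigma_0(\tilde A)\in\ell^2(\mathcal G_\eta)$. Since $(I-\kappa)a=\sigma_0(I)$, Lemma~\ref{l:powers} gives
\[
\sigma_0(N_k)=a-\kappa^{k+1}a\to a-g,\qquad\text{where }\kappa g=g .
\]
Now $\norm g=\norm{\kappa g}\le\norm{\sigma^\star\tilde rg}\le\norm{\tilde rg}\le\norm g$. Equality holds throughout, so $\tilde rg$ vanishes wherever $\sigma^\star<1$. In particular, the limit $\tilde ra-\tilde rg$ of $\sigma_0(\tilde RN_k)$ equals $\sigma_0(\tilde R\tilde A)$ over $\boldsymbol\Theta'$.
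\end{proof}

\begin{remark}
The first inequality of Lemma~\ref{l:ml} needs no bound on $m$. If $\tilde r$ is self-adjoint, then $\kappa$ is the product of the two positive contractions $\sigma^\star$ and $\tilde r\sigma^\star\tilde r$. Lemma~\ref{l:powers} then applies directly, and the theorem holds without that bound.
\end{remark}

\appendix
\section{Two counterexamples}\label{s:examples}

In both examples $\Upsilon=\RR^3$ and $c=1$.

\begin{example}[Condition \eqref{e:ext} cannot be dropped]\label{x:cavity}
Let $\Theta=\{1<|x|<10\}$ and $T=3$. Take smooth data $g\ne0$ supported in $\{|x|<1\}$, and set $h_0=R_{-T}g$. By Huygens' principle, $h_0$ and $R_{2T}h_0$ are supported in $\{2<|x|<4\}\subset\Theta$. So $h_\infty=h_0$ solves the scattering control equation. However, $R_{-T}\bar\pi R_{2T}h_\infty=g$, while $\hDT=\bar\pi_Tg=0$.
\end{example}

\begin{example}[$\mathcal Q\cap\bH$ need not be dense in $\bH$]\label{x:density}
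Let $T=1$, and let $\Theta$ be the complement of the closure of the narrow cone
\[
W=\{x_2<0,\ x_3<0,\ |x_2|+|x_3|<(x_1+4)/100\}.
\]
Then \eqref{e:ext} holds, and every $\Theta_t^\star$ is convex, hence Lipschitz. One face of $W$ lies in the plane $\Pi=\{x_3=0\}$. Just across its edge lies the set
\[
U=\{x\in\Pi:0<x_2<10^{-3}-x_1^2\}\subset\Theta .
\]
We claim that there is a constant $C$ such that
\begin{equation}\label{e:constraint}
\norm{f_0}_{L^4(U)}\le C\norm{\hDT}\qquad\text{for all }h_0=(f_0,f_1)\in\mathcal Q\cap\bH .
\end{equation}
Both sides are continuous on $\bH$, by the trace inequality $\norm{f_0}_{L^4(\Pi)}\le C\norm{\nabla f_0}_{L^2(\RR^3)}$. It therefore suffices to prove \eqref{e:constraint} and to find a pulse in $\bH$ that violates it.

We use three facts about the analytic wave front set \cite[Theorems 8.5.5, 8.5.1, 8.5.6]{H1}.
\begin{enumerate}
\item[(i)] For compactly supported $E$, $\WF_A(E*a)\subset\{(x+y,\xi):(x,\xi)\in\WF_A(E),\ y\in\supp a\}$.
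\item[(ii)] If $\WF_A(u)$ contains no conormal of $\Pi$, then $\WF_A(u|_\Pi)$ lies in its projection to $T^*\Pi$.
\item[(iii)] If a real analytic function $\psi$ has a local minimum on $\supp u$ at $x$, and $d\psi(x)\ne0$, then $(x,d\psi(x))\in\WF_A(u)$.
\end{enumerate}

\emph{Proof of \eqref{e:constraint}.}
Let $j=\chi h_0=R_{-1}\hDT$, and let $u$ be the first component of $h_\infty-j+\hDT$. The first component of $h_\infty\in\bH+\bH^\star$ has zero trace on $\partial W$, and $j=\hDT$ on $W$ by Lemma~\ref{l:wave}(a). So $u|_\Pi$ vanishes on the face of $W$.

By \eqref{e:PQ}, $h_\infty-j\in\ker Q=R_{-2}\tilde\bH^\star$. Kirchhoff's formula writes its first component as a sum of convolutions of data supported in $\overline W$ with multiples of $\delta(|x|^2-4)$ and $\delta'(|x|^2-4)$. The analytic wave front sets of these kernels are conormal to the sphere $|x|=2$. The first component of $\hDT$ is harmonic, hence analytic, for $|x|<1$.

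By (i), if $|x|<1/10$ and $(x,\xi)\in\WF_A(u)$, then one of the points $x\pm2\xi/|\xi|$ lies in $\overline W$. This forces $|(\xi_2,\xi_3)|\le|\xi|/10$. By (ii), every covector of $\WF_A(u|_\Pi)$ over $|x|<1/10$ satisfies $|\xi_2|\le|\xi_1|$.

Suppose $\supp(u|_\Pi)$ meets $U$. Minimize $\psi=x_2+x_1^2$ over $\supp(u|_\Pi)\cap\overline U$. The minimum is less than $10^{-3}$, and $u|_\Pi$ vanishes on the adjacent face, so it is a local minimum on $\supp(u|_\Pi)$. By (iii), the covector $(2x_1,1)$ belongs to $\WF_A(u|_\Pi)$ at that point, which is impossible. Hence $u=0$ on $U$. Since $h_\infty=h_0$ in $\Theta$, the function $f_0$ agrees on $U$ with the first component of $j-\hDT$. As $\norm j=\norm{\hDT}$, the trace inequality gives \eqref{e:constraint}.

\emph{A pulse violating \eqref{e:constraint}.}
Let $e_1=(1,0,0)$. Take a Schwartz function $\phi$ with $\phi(0)\ne0$ and $\hat\phi$ supported in $\{|\xi-e_1|<1/10\}$. Fix $p\in U$ and $\zeta\in C_c^\infty(\Theta)$ equal to $1$ near $p$. Set
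\[
\phi_\lambda(x)=\lambda^{1/2}\phi(\lambda(x-p)),\qquad h_0=(\zeta\phi_\lambda,0).
\]
As $\lambda\to\infty$, we have $\norm{\zeta\phi_\lambda}_{L^4(U)}\to\norm\phi_{L^4(\Pi)}>0$, and $h_0=(\phi_\lambda,0)+o(1)$ in energy. By nonstationary phase, $R_1(\phi_\lambda,0)$ and its derivatives decay rapidly in $\lambda$ and $x$ outside the balls $\{|x\pm e_1|\le1/2\}$. These balls lie in $\Theta_1^\star$, because $\pm e_1\in\overline W$. So $\norm{\hDT}$, which is the distance from $R_1h_0$ to $\tilde\bH_1^\star$, tends to zero. Thus \eqref{e:constraint} fails for large $\lambda$.
\end{example}

\end{document}
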